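# Kähler–Einstein Fano varieties are K-polystable: a short proof from Hörmander's estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Berman's theorem that a possibly singular Fano variety with a Kähler–Einstein metric is K-polystable. The main new point is the case of vanishing Donaldson–Futaki invariant. Instead of constructing a holomorphic vector field, we perturb the weight in a convexity inequality and expand $\log(1+x)$ to second order. This shows that the $L^2$-orthogonal splitting of the filtration of the anticanonical ring is multiplicative, so the test configuration is a product. The convexity inequality itself is proved here from Hörmander's estimate.

## 1. Introduction

A *Fano variety* is a normal complex projective variety $X$, of dimension $n$, such that $L=-K_X$ is an ample $\mathbb Q$-line bundle. Put $V=L^n$ and $dd^c=\frac{i}{2\pi}\partial\bar\partial$. A *Kähler–Einstein metric* on $X$ is a Kähler form $\omega$ on $X_{\rm reg}$ with $\operatorname{Ric}\omega=\omega$ and $\int\omega^n=V$. As in [B], test configurations are relatively ample and have normal total space.

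**Theorem** (Berman [B, Theorem 1.1]). *Let $X$ be a Fano variety with a Kähler–Einstein metric. Every test configuration $(\mathcal X,\mathcal L)$ for $(X,L)$ satisfies $\mathrm{DF}(\mathcal X,\mathcal L)\ge0$, with equality if and only if it is a product.*

There is no further assumption on the singularities of $X$, on its automorphism group, or on the central fibre.

### Previous proofs

For smooth $X$ without holomorphic vector fields, Tian [T2] treated normal central fibres and Stoppa [St] treated general ones. Donaldson [Do] proved semistability for smooth $X$.

Berman's proof of the full theorem solves a homogeneous Monge–Ampère equation on $\mathcal X$. It computes the slope of the Ding functional along the resulting geodesic, using Deligne pairings and Lelong numbers of direct images. When $\mathrm{DF}=0$, it invokes the equality case of Berndtsson's convexity theorem [Be3], extended to singular varieties in [BBEGZ], to obtain a holomorphic vector field. It then shows that this field generates a $\mathbb C^*$-action, and that the resulting trivialization extends over the central fibre.

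The algebraic part was later recast in [F, §3] and [BHJ]. Other routes to stability pass through coercivity of energy functionals: see [BDL] for manifolds and [Li] for equivariant uniform stability of singular Fano varieties. These rely on uniqueness of the metric modulo automorphisms. To my knowledge, every existing proof of the full theorem depends on the equality case of Berndtsson's theorem. The recent extension [LSWZ] of that equality case also proceeds by constructing vector fields.

### What is new

The statement is Berman's. The contribution is a proof that removes most of these ingredients.

| In [B] | Here |
|---|---|
| Weak geodesic, Monge–Ampère energy, Deligne pairings | An explicit upper limit and Fatou's lemma |
| Ding line bundle and its Lelong number | A change of variables at a general point of each central component |
| Berndtsson–Păun positivity | Lemma 1, proved directly |
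| Equality case of Berndtsson's theorem, periodicity of the vector field, extension of the trivialization | The Taylor expansion in §5 |

The argument of §5 is the main novelty. No result of [B] or [Be3] is used, and neither is uniqueness, coercivity or the minimal model program. Berman's exact slope formula [B, Theorem 1.3] is not needed and is not reproved.

Several ideas are borrowed. Comparing slopes at zero and infinity is Berman's strategy. Lemma 1 and its method are due to Berndtsson [Be1, Be2], and Lemma 2 is Tian's peak section argument [T1]. The ray is a variant of that of Phong and Sturm [PS]. Recovering total weights from Bergman kernels follows [Do], and I recall a similar initial slope estimate for a limit of Bergman rays in [OA]. The conclusion of §5 is analogous to deducing local triviality from flat direct images, as in [C].

## 2. Notation and standard facts

Besides textbook material, we use the three facts (A), (B) and (C) below.

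### The metric

Choose an affine open set $U\subset X_{\rm reg}$ with regular functions $z_1,\dots,z_n$ such that $dz=dz_1\wedge\dots\wedge dz_n$ vanishes nowhere. Write $|dz|^2$ for Lebesgue measure in these local coordinates. We trivialize $L|_U$ by the frame $\partial_z$ dual to $dz$, so sections become functions on $U$. Define a smooth function $\varphi$ and a probability measure $\mu$ on $U$ by
$$\mu=\omega^n/V=e^{-\varphi}|dz|^2 .$$
The Kähler–Einstein equation says that $\omega=dd^c\varphi$. Hence $\varphi$ is strictly plurisubharmonic (psh), and
$$n!\,\pi^{-n}\det(\varphi_{i\bar j})=Ve^{-\varphi}.\tag{1}$$

Degrees $k,l$ are always multiples of a fixed, sufficiently divisible integer $r$. Put $R_k=H^0(X,kL)$ and $N_k=\dim R_k\sim Vk^n/n!$.

**(A)** *The weight $\varphi$ defines a locally bounded metric on $L$ over $X$. In particular, $|s|^2e^{-k\varphi}$ is bounded for each $s\in R_k$.*

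This is obvious for smooth $X$. In general it is the equivalence of the two usual definitions of a singular Kähler–Einstein metric [BBEGZ, Proposition 3.8], which is also the starting point of [B].

It follows that $R_k$ is exactly the space of holomorphic functions on $U$ with
$$\|s\|^2:=\int_U|s|^2e^{-(k+1)\varphi}|dz|^2<\infty .$$
Indeed, an $L^2$ holomorphic section extends across the analytic subset $X_{\rm reg}\setminus U$, and then to $X$ by normality. This includes the case $R_0=\mathbb C$.

**(B) Hörmander's estimate** ([H], [De]). *Let $D\subset U$ be a Stein open set, let $\psi$ be smooth and strictly psh on $D$, and let $\alpha$ be a smooth $\bar\partial$-closed $(0,1)$-form. There is a solution of $\bar\partial v=\alpha$ with*
$$\int_D|v|^2e^{-\psi}|dz|^2\le\int_D|\alpha|_\psi^2\,e^{-\psi}|dz|^2,$$
*provided the right side is finite. Here $|\alpha|_\psi$ is computed with the inverse of the matrix $(\psi_{i\bar j})$.*

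### The test configuration

Let $\tau:\mathcal X\to\mathbb C$ be the projection. The $\mathbb C^*$-action identifies $(\mathcal X,\mathcal L)$ over $\mathbb C^*$ with $(X,L)\times\mathbb C^*$. Adding a trivial fibre $\mathcal X_\infty$ gives a compactification $(\bar{\mathcal X},\bar{\mathcal L})$ over $\mathbb P^1$. The test configuration is a *product* if it is equivariantly isomorphic to $(X,L)\times\mathbb C$, with the diagonal action induced by some $\mathbb C^*$-action on $(X,L)$.

Following [WN], define for $\lambda\in\mathbb Z$
$$F^\lambda R_k=\{s\in R_k:\ \tau^{-\lambda}s\text{ extends to a section of }k\mathcal L\text{ on }\mathcal X\}.$$
This filtration is decreasing, and $F^\lambda R_k\cdot F^\nu R_l\subset F^{\lambda+\nu}R_{k+l}$. Let $W_{k,\lambda}$ be the orthogonal complement of $F^{\lambda+1}R_k$ in $F^\lambda R_k$. For each $k$, choose an orthonormal basis $(s_i)$ of $R_k$ with $s_i\in W_{k,\lambda_i}$, and put $\sigma_i=\tau^{-\lambda_i}s_i$.

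**(C) The Rees construction and Riemann–Roch** ([BHJ, §§1–3]; formula (4) is due to Wang [W] and Odaka [O]). *We have*
$$H^0(\mathcal X,k\mathcal L)=\bigoplus_\lambda\tau^{-\lambda}F^\lambda R_k.\tag{2}$$
*For $k>0$, the $\sigma_i$ restrict to a basis of $H^0(\mathcal X_0,k\mathcal L)$ with weights $\lambda_i$, and $|\lambda_i|\le Ak$ for a fixed integer $A$. The numbers $S$ and $\mathrm{DF}$ defined by*
$$\frac{1}{kN_k}\sum_i\lambda_i=S-\frac{\mathrm{DF}}{2k}+O(k^{-2})\tag{3}$$
*are given by*
$$S=\frac{\bar{\mathcal L}^{n+1}}{(n+1)V},\qquad \mathrm{DF}=nS+\frac{K_{\bar{\mathcal X}/\mathbb P^1}\cdot\bar{\mathcal L}^n}{V}.\tag{4}$$

Write $\mathcal X_0=\sum m_EE$, where $E$ runs over the irreducible components. Away from $\mathcal X_0$, the section $\partial_z\otimes dz$ extends to the canonical trivialization of $\bar{\mathcal L}+K_{\bar{\mathcal X}/\mathbb P^1}$. Its Weil divisor on $\bar{\mathcal X}$ is therefore $\sum c_EE$, with $c_E\in\mathbb Q$. Thus (4) becomes
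$$\mathrm{DF}=-S+\frac1V\sum_Ec_E\,(E\cdot\mathcal L^n),\qquad\text{where each } E\cdot\mathcal L^n>0.\tag{5}$$

Replacing $\mathcal L$ by $\mathcal L+c\mathcal X_0$, with $c\in\mathbb Q$, only twists the linearization by a character. This affects neither $\mathrm{DF}$ nor the property of being a product, and it replaces $c_E$ by $c_E+cm_E$. We may therefore assume
$$\min_E c_E=0.\tag{6}$$
To prove $\mathrm{DF}\ge0$, it now suffices to prove $S\le0$.

## 3. Two consequences of Hörmander's estimate

Call a family $(\psi_t)_{t\ge0}$ of functions on $U$ a *ray of degree $k$* if

- $\psi_{\operatorname{Re}\zeta}(x)$ is psh in $(x,\zeta)\in U\times\{\operatorname{Re}\zeta>0\}$;
- $\psi_0-(k+1)\varphi$ is bounded, and $|\psi_t-\psi_0|\le Ct$ for some constant $C$.

For each $t$, the holomorphic functions that are $L^2$ with weight $\psi_t$ are then the elements of $R_k$.

**Lemma 1** (Berndtsson). *Let $\psi_t$ be a ray of degree $k\ge0$, and let $\xi$ be a nonzero linear functional on $R_k$. Then*
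$$M(t)=\min\Big\{\int_U|u|^2e^{-\psi_t}|dz|^2:\ u\in R_k,\ \xi(u)=1\Big\}$$
*is log-concave on $[0,\infty)$. In particular, if $\inf M>0$, then $M$ is nondecreasing.*

For $k=0$ and $\xi(1)=1$, we simply have $M(t)=\int_U e^{-\psi_t}|dz|^2$.

*Proof.* Write $\xi$ as a finite linear combination of evaluations at points of $U$. It then makes sense on holomorphic functions on any open set containing these points.

First replace $U$ by such a Stein open set $D\Subset U$, and $R_k$ by the space $H$ of $L^2$ holomorphic functions on $D$. Assume that $\psi$ is smooth and strictly psh up to the boundary. The inner products $\langle\cdot,\cdot\rangle$ with weight $\psi_t$ depend smoothly on $t$, and so does the minimizer $u=u_t$. We have $u\perp\ker\xi$ and $\dot u\in\ker\xi$, so
$$M'=-\langle\dot\psi u,u\rangle .$$
Fix $t_0$. Adding a multiple of $t$ to $\psi$ does not change $(\log M)''$, so we may assume $M'(t_0)=0$.

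Put $v=\dot\psi u-\dot u$ at $t_0$. Differentiating the relation $u\perp\ker\xi$ gives $v\perp\ker\xi$. Also $\langle v,u\rangle=-M'=0$. Hence $v\perp H$, so $v$ is the solution of least norm of $\bar\partial v=u\,\bar\partial\dot\psi$. Plurisubharmonicity gives $|\bar\partial\dot\psi|^2_{\psi_t}\le\ddot\psi$. By (B), $\langle v,v\rangle\le\langle\ddot\psi u,u\rangle$. Therefore, at $t_0$,
$$\begin{aligned}M''&=-\langle\ddot\psi u,u\rangle+\langle\dot\psi u,\dot\psi u\rangle-2\operatorname{Re}\langle\dot\psi u,\dot u\rangle\\&=-\langle\ddot\psi u,u\rangle+\langle v,v\rangle-\langle\dot u,\dot u\rangle\le0 .\end{aligned}$$
Thus $(\log M)''(t_0)\le0$.

In general, fix a compact interval in $(0,\infty)$ and exhaust $U$ by Stein open sets $D_j\Subset U$. Convolve $\psi$ in the coordinates $(z,\zeta)$ with radial kernels of sufficiently small radii tending to zero, and add $(|z|^2+t^2)/j$. This gives weights $\psi^j\ge\psi$ on $D_j$ of the kind just treated. They are locally uniformly bounded above and converge pointwise to $\psi$.

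The corresponding minima satisfy $M_j(t)\le M(t)$. For fixed $t$, the minimizers therefore form a normal family, and each limit $u$ satisfies $\xi(u)=1$. Fatou's lemma gives $M(t)\le\liminf M_j(t)$. So $M_j\to M$, and $M$ is log-concave on $(0,\infty)$. It is continuous at $0$ because $|\psi_t-\psi_0|\le Ct$.

Finally, a concave function on $[0,\infty)$ that is bounded below is nondecreasing. ∎

**Lemma 2** (Tian). *The functions $\rho_k=N_k^{-1}\sum_i|s_i|^2e^{-k\varphi}$ are locally uniformly bounded on $U$, and $\liminf_k\rho_k\ge1$ pointwise. Consequently $\rho_k\to1$ in $L^1(\mu)$.*

*Proof.* Put $p=k+1$, and recall that $\sum|s_i(x)|^2=\max_{s\ne0}|s(x)|^2/\|s\|^2$. Centre the coordinates at $x\in U$ and write
$$\varphi=2\operatorname{Re}P+Q+O(|z|^3),\qquad Q=\sum\varphi_{i\bar j}(x)z_i\bar z_j,$$
with $P$ a holomorphic polynomial. If $v$ is holomorphic on the ball $|z|<p^{-1/2}$, the mean value inequality for $ve^{-pP}$ gives
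$$|v(x)|^2e^{-p\varphi(x)}\le Cp^n\|v\|^2\tag{7}$$
for large $p$, locally uniformly in $x$. This proves the upper bound.

Choose a cutoff $0\le\chi\le1$, equal to $1$ near $x$ and supported in a coordinate ball on which $\varphi-2\operatorname{Re}P\ge Q/2$. The function $g=\chi e^{pP}$ satisfies $|g(x)|^2e^{-p\varphi(x)}=1$. Rescaling by $\sqrt p$ gives
$$\|g\|^2\sim\frac{\pi^n}{p^n\det(\varphi_{i\bar j}(x))}.$$
On the support of $\bar\partial\chi$, the function $Q$ is bounded below by a positive constant. So (B) gives a solution of $\bar\partial v=\bar\partial g$ on $U$ with $\|v\|^2\le Ce^{-cp}$, where $c>0$. By (7), $|v(x)|^2e^{-p\varphi(x)}\to0$. Testing with $s=g-v\in R_k$ and using (1), we obtain
$$\liminf_k\rho_k(x)\ge\frac{n!\det(\varphi_{i\bar j}(x))}{\pi^nV}\,e^{\varphi(x)}=1.$$
Since $\int\rho_k\,d\mu=1$, dominated convergence gives $\int|\rho_k-1|\,d\mu=2\int(1-\rho_k)_+\,d\mu\to0$. ∎

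## 4. The inequality

For $t=\operatorname{Re}\zeta$, define psh functions on $U\times\mathbb C$ by
$$\varphi_{k,t}=\frac1k\log\Big(\frac1{N_k}\sum_ie^{\lambda_it}|s_i|^2\Big).$$
They satisfy $|\varphi_{k,t}-\varphi_{k,0}|\le A|t|$. By Lemma 2, they are locally uniformly bounded above and $\varphi_{k,0}\to\varphi$ pointwise. Hence
$$\varphi_t=\Big(\limsup_{k\to\infty}\varphi_{k,t}\Big)^*$$
is psh, where the star denotes upper semicontinuous regularization on $U\times\mathbb C$. Since $\varphi$ is continuous, $|\varphi_t-\varphi|\le A|t|$. Thus $(\varphi_t)_{t\ge0}$ is a ray of degree $0$ starting at $\varphi$. Put
$$\mu_t=e^{-\varphi_t}|dz|^2,\qquad Z(t)=\mu_t(U).$$
By Lemma 1, $\log Z$ is concave, and $Z(0)=1$.

Fix a continuous metric on $\bar{\mathcal L}+A\mathcal X_\infty$. Let $h(x,\tau)$ be its weight on $U\times\mathbb C^*$ in the frame $\partial_z$.

**Lemma 3.** *The ray has the following properties.*

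(a) *$Z(t)\le1-St+O(t^2)$ as $t\downarrow0$.*

(b) *For $s\in F^\lambda R_k$, the function $e^{\lambda t}|s|^2e^{-k\varphi_t}$ is bounded on $U\times[0,\infty)$.*

(c) *There is a constant $C$ such that $\varphi_t(x)\le h(x,\tau)+C$ whenever $t=-\log|\tau|^2$.*

*Proof.* (a) Put
$$f_k=\dot\varphi_{k,0}=\frac{\sum\lambda_i|s_i|^2}{k\sum|s_i|^2},\qquad f=\limsup_k f_k .$$
Then $|f_k|\le A$, and $\int f_k\rho_k\,d\mu\to S$ by (3). Lemma 2 gives $\int f_k\,d\mu\to S$, so $\int f\,d\mu\ge S$ by Fatou's lemma. Convexity in $t$ gives $\varphi_{k,t}\ge\varphi_{k,0}+tf_k$, hence $\varphi_t\ge\varphi+tf$ for $t\ge0$. Therefore
$$Z(t)\le\int e^{-tf}d\mu\le1-St+O(t^2).$$

(b) By (A), $B=\sup|s|^2e^{-k\varphi}$ is finite. The section $s^p$ lies in $F^{p\lambda}R_{pk}$, and $\|s^p\|^2\le B^p$. Expand it in the chosen basis of $R_{pk}$. Only weights at least $p\lambda$ occur, so Cauchy–Schwarz gives
$$e^{p\lambda t}|s|^{2p}\le B^pN_{pk}\,e^{pk\varphi_{pk,t}}\qquad(t\ge0).$$
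Take $p$-th roots and let $p\to\infty$.

(c) This is the usual Bernstein–Walsh argument. Since $\lambda_i\ge-Ak$, each $\sigma_i$ is a global section of $k(\bar{\mathcal L}+A\mathcal X_\infty)$. Pull back to a projective resolution $Y$ of $\bar{\mathcal X}$. There we may take the metric to be smooth, at the cost of a bounded change in $h$. The functions
$$u=\tfrac1k\log|\sigma_i|^2-h$$
then satisfy $dd^cu\ge-\theta$ for a fixed Kähler form $\theta$ on $Y$. Green's formula bounds $\int_Y(\sup u-u)\,\theta^{n+1}$ uniformly. Thus $\sup_Yu\le\sup_Gu+C_G$ for any fixed nonempty open set $G$.

Take $G\Subset U\times\mathbb C^*$. By Lemma 2 and $|\lambda_i|\le Ak$, the numbers $\sup_Gu$ are bounded above independently of $k$ and $i$. Hence $|\sigma_i|^2\le e^{k(h+C)}$. Since $|\sigma_i|^2=e^{\lambda_it}|s_i|^2$, we get $\varphi_{k,t}\le h+C$. The bound passes to $\varphi_t$ because $h$ is continuous. ∎

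We now estimate $\mu_t$ near a component $E$ of $\mathcal X_0$. Since $\mathcal X$ is normal, it is smooth at a general point of $E$. Around such a point, choose a small coordinate polydisc with coordinates $(y_0,y)$, where $y$ ranges over a polydisc $P_E\subset\mathbb C^n$, such that:

- $\tau=y_0^{m_E}$;
- the set $\{y_0\ne0\}$ lies in $U\times\mathbb C^*$;
- $r\mathcal L$ has a frame on a neighbourhood of the closed polydisc.

Write $dz\wedge d\tau=J\,dy\wedge dy_0$. By the definition of $c_E$, the function $e^{-h}|J|^2$ is comparable to $|y_0|^{2c_E}$. On a slice where $y_0$ is constant, $dz=J\,dy/(m_Ey_0^{m_E-1})$. The slice $y_0=e^{-t/(2m_E)}$ is an open subset of $U\times\{e^{-t/2}\}$, and on it Lemma 3(c) gives
$$\mu_t\ \ge\ c\,\exp\Big(t\,\frac{m_E-1-c_E}{m_E}\Big)\,|dy|^2\qquad(y\in P_E,\ t\gg0),\tag{8}$$
with $c>0$ independent of $t$.

By (6), some $E$ has $c_E=0$. For this $E$, (8) shows that $\inf Z>0$. So $Z$ is nondecreasing by Lemma 1. Lemma 3(a) now forces $S\le0$, and (5) gives
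$$\mathrm{DF}\ge0 .$$

For a product test configuration, inverting the action on $(X,L)$ changes the sign of $\mathrm{DF}$. Products therefore have $\mathrm{DF}=0$.

## 5. The case of equality

Suppose that $\mathrm{DF}=0$. By (5), (6) and $S\le0$, we have $S=0$ and $c_E=0$ for every $E$. The function $\log Z$ is concave and nondecreasing, vanishes at $0$, and is at most $O(t^2)$ near $0$. It is therefore identically zero. Then (8) forces $m_E=1$ for every $E$. We conclude that

*every $\mu_t$ is a probability measure, and $\mathcal X_0$ is reduced.*

For $s\in R_k$ and $t\ge0$, put
$$\|s\|_t^2=\int_U|s|^2e^{-k\varphi_t}\,d\mu_t,$$
so that $\|s\|_0=\|s\|$. We shall prove that the spaces $W_{k,\lambda}$ form a grading of the ring $R=\bigoplus_kR_k$.

### Step 1. Perturbing the ray

Let $s\in F^\lambda R_k$ and $s'\in F^\nu R_l$, with $k,l>0$. For $\delta>0$, put
$$a_t=e^{\lambda t}|s|^2e^{-k\varphi_t},\qquad b_t=e^{\nu t}|s'|^2e^{-l\varphi_t},\qquad g_t=\log\big(1+\delta(a_t+b_t)\big).$$
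By Lemma 3(b), these functions are bounded on $U\times[0,\infty)$. Also $|g_t-g_0|\le Ct$, because $|\varphi_t-\varphi|\le At$. The function
$$(k+l)\varphi_t+g_t=\log\Big(e^{(k+l)\varphi_t}+\delta|s|^2e^{\lambda t+l\varphi_t}+\delta|s'|^2e^{\nu t+k\varphi_t}\Big)$$
is psh, being the logarithm of a sum of exponentials of psh functions. Hence $\varphi_t+\varepsilon g_t$ is a ray of degree $0$ for $0<\varepsilon\le1/(k+l)$.

The integral $\int e^{-\varepsilon g_t}d\mu_t$ is bounded below by a positive constant. Lemma 1 therefore gives
$$\int e^{-\varepsilon g_t}\,d\mu_t\ \ge\ \int e^{-\varepsilon g_0}\,d\mu_0 .$$
Both sides equal $1$ at $\varepsilon=0$. Differentiating there, we obtain the key inequality
$$\int\log\big(1+\delta(a_t+b_t)\big)\,d\mu_t\ \le\ \int\log\big(1+\delta(a_0+b_0)\big)\,d\mu_0 .\tag{9}$$
Its first-order term in $\delta$, with $s'=0$, gives
$$e^{\lambda t}\|s\|_t^2\le\|s\|_0^2\qquad(s\in F^\lambda R_k,\ t\ge0).\tag{10}$$

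### Step 2. Equality holds in (10) for all $t$ if and only if $s\in W_{k,\lambda}$

Suppose that equality holds for all $t$. Write $s=u+v$, with $u\in W_{k,\lambda}$ and $v\in F^{\lambda+1}R_k$. Applying (10) to $u$ and $v$ gives
$$\|s\|_0=e^{\lambda t/2}\|s\|_t\le\|u\|_0+e^{-t/2}\|v\|_0 .$$
Let $t\to\infty$. Since $u\perp v$, we get $v=0$.

For the converse, we first show that, for fixed $k$, there is $c>0$ with
$$\Big\|\sum_i\gamma_is_i\Big\|_t^2\ \ge\ c\sum_ie^{-\lambda_it}|\gamma_i|^2\qquad(\gamma_i\in\mathbb C,\ t\ge0).\tag{11}$$
On bounded intervals this follows from $|\varphi_t-\varphi|\le At$. For large $t$, put $\tau=e^{-t/2}$, and regard the $\sigma_i$ as functions in the frames chosen on the polydiscs of §4. Since $m_E=1$ and $c_E=0$, (8) and Lemma 3(c) bound the left side of (11) below by a positive constant times
$$\sum_E\int_{P_E}\Big|\sum_i\gamma_i\tau^{\lambda_i}\sigma_i(\tau,y)\Big|^2|dy|^2 .$$
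This is a Hermitian form in the vector $(\gamma_i\tau^{\lambda_i})$, and its matrix is continuous in $\tau$ up to $\tau=0$. At $\tau=0$ the matrix is positive definite. Indeed, a linear combination of the $\sigma_i$ that vanishes on an open subset of every $E$ vanishes on the reduced scheme $\mathcal X_0$, so it is trivial by (C). This proves (11).

Now let $s\in W_{k,\lambda}$ with $\|s\|_0=1$. Apply Lemma 1 to the ray $(k+1)\varphi_t-\lambda t$ and the functional $\xi=\langle\,\cdot\,,s\rangle_0$. If $\xi(\sum\gamma_is_i)=1$, then $\sum_{\lambda_i=\lambda}|\gamma_i|^2\ge1$. Hence $M(t)\ge c$ by (11), so $M$ is nondecreasing. Therefore
$$e^{\lambda t}\|s\|_t^2\ge M(t)\ge M(0)=1,$$
and equality holds in (10).

### Step 3. The splitting is multiplicative

Take $s\in W_{k,\lambda}$ and $s'\in W_{l,\nu}$ in (9). By Step 2, the terms of first order in $\delta$ on the two sides are equal. Since $\log(1+x)=x-x^2/2+O(x^3)$, the terms of second order give
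$$\int(a_t+b_t)^2\,d\mu_t\ \ge\ \int(a_0+b_0)^2\,d\mu_0 .$$
The left side is
$$e^{2\lambda t}\|s^2\|_t^2+2e^{(\lambda+\nu)t}\|ss'\|_t^2+e^{2\nu t}\|s'^2\|_t^2 .$$
By (10), each of these three terms is at most its value at $t=0$. Each is therefore equal to that value. Applying Step 2 to $ss'\in F^{\lambda+\nu}R_{k+l}$, we conclude that
$$W_{k,\lambda}\cdot W_{l,\nu}\subset W_{k+l,\lambda+\nu}.$$

### Conclusion

With $W_{0,0}=R_0=\mathbb C$, the decomposition $R=\bigoplus W_{k,\lambda}$ is a bigrading of the ring $R$. It defines a $\mathbb C^*$-action on $(X,L)$. We have $F^\lambda R_k=\bigoplus_{\nu\ge\lambda}W_{k,\nu}$. So, by (2), the $\mathbb C[\tau]$-linear map
$$R[\tau]\longrightarrow\bigoplus_kH^0(\mathcal X,k\mathcal L),\qquad s\longmapsto\tau^{-\lambda}s\quad(s\in W_{k,\lambda}),$$
is an equivariant isomorphism of graded $\mathbb C[\tau]$-algebras. Taking $\operatorname{Proj}$ identifies $(\mathcal X,\mathcal L)$ with $(X,L)\times\mathbb C$, carrying the diagonal action. This proves the Theorem. ∎

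## 6. Log Fano pairs

The same proof gives the logarithmic version in [B, §4.3]. Let $\Delta$ be an effective $\mathbb Q$-divisor with $L=-(K_X+\Delta)$ ample. Let $\omega$ be a log Kähler–Einstein metric, which by definition has locally bounded potentials and is Kähler on $X_{\rm reg}\setminus\operatorname{Supp}\Delta$.

Choose $U$ disjoint from $\operatorname{Supp}\Delta$. On $X_{\rm reg}$, the density of $\mu=\omega^n/V$ is locally comparable to $|s_\Delta|^{-2}$, where $s_\Delta$ is a local multivalued equation of $\Delta$. This density is locally bounded below by a positive constant, so the $L^2$ description of $R_k$ still holds. In (4) and in the definition of $c_E$, add to $K_{\bar{\mathcal X}/\mathbb P^1}$ the closure of $\Delta\times\mathbb C^*$. Sections 3–5 then apply unchanged.

It remains to check that, in the equality case, the resulting action preserves $\Delta$. The spaces $W_{k,\lambda}$ are mutually orthogonal, so each $\vartheta\in S^1$ acts unitarily on $R_k$. It therefore preserves the metric on $L$ with weight $\varphi_{k,0}$. Letting $k\to\infty$ gives $\vartheta^*\omega=\omega$ on $U\cap\vartheta^{-1}U$. The poles of the density of $\omega^n$ determine $\Delta$, so $\vartheta^*\Delta=\Delta$. Since $S^1$ is Zariski dense in $\mathbb C^*$, the whole action preserves $\Delta$. Thus $(X,\Delta)$ is log K-polystable.
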